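\documentclass[12pt]{article}

\usepackage[margin=1.20in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MA}{\mathcal{M}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\textbf{Sharp homogenization rates for Monge--Amp\`ere equations on general convex domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirichlet problem for $\det D^2u^\eps=F(x,x/\eps)\mu_\eps$ on a bounded convex domain $\Omega\subset\R^n$, where $\mu_\eps$ is the rescaling of an arbitrary periodic measure. The coefficient $F\geq0$ is $C^{m,\alpha}$ in $x$, with $m\in\{0,1\}$ and $0<\alpha\leq1$, and its average is uniformly positive. We prove that
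\[
\|u^\eps-u\|_{L^\infty(\Omega)}\leq C\eps^{m+\alpha}
\]
whenever the effective solution $u$ belongs to $C^{m,\alpha}(\overline\Omega)$. This rate was previously known for $u\in C^{m+2,\alpha}(\overline\Omega)$. If $m+\alpha\leq2/n$, it holds on every bounded convex domain with no assumption on $u$, and the threshold $2/n$ is sharp. More generally, we find a geometric condition on $u$ that is necessary and sufficient for each rate to hold uniformly over all periodic measures and all orientations of the lattice. For the quadratic rate, the condition is $u\in C^{1,1}(\overline\Omega)$.

The proof combines the divergence structure of mixed discriminants with an affine invariant barrier for the linearized equation. Periodic correctors are needed only for the quadratic rate.

\medskip
\noindent{\it Keywords}: Monge--Amp\`ere equations, periodic homogenization, convergence rates, convex domains

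\medskip
\noindent{\it MSC (2020)}: Primary 35B27; Secondary 35J96, 35B45.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

This paper concerns the rate of periodic homogenization for the Monge--Amp\`ere equation when little or nothing is known about the regularity of the limit. Let $n\geq2$, let $\Omega\subset\R^n$ be a bounded convex domain, and let $\varphi$ be the trace on $\partial\Omega$ of a convex function in $C(\overline\Omega)$. Fix a nonnegative $\Z^n$-periodic Borel measure $\mu$ of mass one on $\mathbb T^n=\R^n/\Z^n$, and a Borel function $F$ on $\overline\Omega\times\mathbb T^n$. Put
\[
\mu_\eps(E)=\eps^n\mu(E/\eps),\qquad \overline F(x)=\int_{\mathbb T^n}F(x,y)\,d\mu(y).
\]
We compare the convex Alexandrov solutions $u^\eps,u\in C(\overline\Omega)$ of
\begin{equation}\label{eq:problem}
\det D^2u^\eps=F(x,x/\eps)\mu_\eps,\quad \det D^2u=\overline F\quad\text{in }\Omega,\qquad u^\eps=u=\varphi\quad\text{on }\partial\Omega.
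\end{equation}
For some $m\in\{0,1\}$ and $\alpha\in(0,1]$, we assume that
\begin{equation}\label{eq:F}
F\geq0,\qquad \overline F\geq\lambda>0,\qquad \sup_{y\in\mathbb T^n}\|F(\cdot,y)\|_{C^{m,\alpha}(\overline\Omega)}\leq\Lambda.
\end{equation}
Jin, Li, Tran and Tu \cite[Theorem~1.1]{JLTT} obtained the rate $\eps^{m+\alpha}$ when $F\geq\lambda$ and $u\in C^{m+2,\alpha}(\overline\Omega)$. Our first result lowers the assumption on $u$ by two derivatives, and removes it altogether for small exponents.

\begin{Theorem}\label{thm:main}
Assume \eqref{eq:F}. Suppose that either
\begin{itemize}
\item[(i)] $u\in C^{m,\alpha}(\overline\Omega)$, or
\item[(ii)] $m+\alpha\leq2/n$.
\end{itemize}
Then
\begin{equation}\label{eq:rate}
\|u^\eps-u\|_{L^\infty(\Omega)}\leq C\eps^{m+\alpha}\qquad\text{for all }0<\eps\leq1.
\end{equation}
In case (ii), $C$ depends only on $n,m,\alpha,\lambda,\Lambda$ and $\diam\Omega$. In case (i), it also depends on $\|u\|_{C^{m,\alpha}(\overline\Omega)}$ and the inradius of $\Omega$. It does not otherwise depend on $\mu$ or $\varphi$.
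\end{Theorem}

\begin{Remark}
If $\Omega$ is uniformly convex and $\partial\Omega$ and $\varphi$ are of class $C^3$, then $u\in C^2(\overline\Omega)$ by \cite{TW}. For such data, \eqref{eq:rate} therefore holds in the whole range $0<m+\alpha\leq2$. In case (ii), the domain may have corners and flat faces, and $u$ need not be strictly convex.
\end{Remark}

\begin{Corollary}\label{cor:universal}
Assume \eqref{eq:F}. For every bounded convex domain and all boundary values as above,
\[
\|u^\eps-u\|_{L^\infty(\Omega)}\leq C\eps^{\min\{m+\alpha,\,2/n\}}\qquad\text{for all }0<\eps\leq1,
\]
where $C$ depends only on $n,m,\alpha,\lambda,\Lambda$ and $\diam\Omega$.
\end{Corollary}

Both cases of Theorem~\ref{thm:main} follow from one criterion, which is also necessary. For $0<s\leq2$, define
\[
\Theta_s(u):=\sup\frac{|S|\,|S+B_r|}{r^{ns}}.
\]
The supremum is taken over all $0<r\leq1$ and all open convex sets $S\subset\Omega$ on which $|u-\ell|\leq r^s$ for some affine function $\ell$. The equation alone gives $|S|\leq Cr^{ns/2}$ for these sets. The finiteness of $\Theta_s(u)$ says that those of nearly maximal volume have width at least $cr$, and gives a corresponding restriction on the smaller ones.

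\begin{Theorem}\label{thm:criterion}
Assume \eqref{eq:F} and put $s=m+\alpha$.
\begin{itemize}
\item[(a)] If $\Theta_s(u)<\infty$, then \eqref{eq:rate} holds, with $C$ depending only on $n,s,\lambda,\Lambda$, $\diam\Omega$ and $\Theta_s(u)$.
\item[(b)] Conversely, let $F=F(x)$. Suppose that, for every $0<\eps\leq1$ and every image $\Gamma$ of $\eps\Z^n$ under a rigid motion, the solution of
\[
\det D^2v=\eps^n\sum_{z\in\Gamma\cap\Omega}F(z)\delta_z\quad\text{in }\Omega,\qquad v=\varphi\quad\text{on }\partial\Omega
\]
satisfies $\|v-u\|_{L^\infty(\Omega)}\leq C_0\eps^s$. Then $\Theta_s(u)\leq C_n(1+C_0)^n/\lambda$.
\item[(c)] $\Theta_2(u)<\infty$ if and only if $u\in C^{1,1}(\overline\Omega)$.
\end{itemize}
\end{Theorem}

The hypotheses of (a) are invariant under rigid motions, so (a) applies to all the lattices in (b). Thus, for $F=F(x)$, the theorem determines exactly when the rate $\eps^s$ holds uniformly over all periodic measures and all orientations of the lattice.

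\begin{Remark}
The exponents are sharp for the fixed data $F\equiv1$ and $\mu=\sum_{z\in\Z^n}\delta_z$. On the unit cube with $\varphi=0$, the error is at least $c\eps^{2/n}$; see Example~\ref{ex:cube}. For each $s\in(2/n,2)\setminus\{1\}$, Example~\ref{ex:homogeneous} gives a solution $u\in C^s(\overline\Omega)$ with error at least $c\eps^s$. Hence, when $m+\alpha>2/n$, no smaller H\"older exponent can be used in Theorem~\ref{thm:main}(i).
\end{Remark}

\begin{Remark}
For $s<2$, periodicity is used only to show that a local average of the oscillating measure is close to $\overline F$. Theorem~\ref{thm:general} applies to every measure with this property. For $s=2$, the same is true up to a logarithm; see Theorem~\ref{thm:uniform}(a). We do not treat the case in which $\overline F$ vanishes.
\end{Remark}

\subsection{Related work}

For fully nonlinear uniformly elliptic equations, periodic homogenization goes back to Evans \cite{Evans}, and algebraic rates were obtained by Caffarelli and Souganidis \cite{CS}. For linear equations in nondivergence form, Guo, Tran and Yu \cite{GTY} showed that the rate is in general no better than $\eps$.

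For the Monge--Amp\`ere equation, Li \cite{Li} solved the periodic cell problem. Caffarelli and Li \cite[Theorem~0.3]{CL} proved a rate with an unspecified positive exponent on normalized convex domains, for zero boundary values and positive periodic densities. This was extended to periodic measures in \cite[Theorem~2.3]{JLTTLiouville}. Corollary~\ref{cor:universal} and Example~\ref{ex:cube} show that the best exponent for general periodic measures is $2/n$.

The closest work is \cite{JLTT}, where the rates $\eps^{m+\alpha}$ are derived from corrector expansions and a constrained Monge--Amp\`ere problem. A one-dimensional example there shows that they are optimal with respect to the regularity of $F$. The same authors treat $k$-Hessian equations in \cite{JLTTHessian}, again for $u\in C^{m+2,\alpha}(\overline\Omega)$. Cui, Gu, Le, Wang and Zhou \cite{CGLWZ} proved the rate $\eps$ for periodic densities bounded away from zero and infinity, on smooth uniformly convex domains with $C^3$ boundary values. They obtain it from a stability estimate in a negative norm that does not require periodicity. Their estimate also holds in a H\"older norm, which we do not consider. When $\mu$ is a lattice of Dirac masses, \eqref{eq:problem} is a version of the Oliker--Prussner scheme. Error estimates for that scheme are given in \cite{CHW,NZ}, and for its analogue in optimal transport in \cite{Berman}.

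\subsection{Ideas of the proof}

Write $e=u^\eps-u$ and $M=\|e\|_\infty$, and suppose first that $u\in C^{1,1}(\overline\Omega)$. The nonlinear part of the equation for $e$ is the double divergence of a nonnegative matrix. This structure is also used in \cite[Section~5.6]{JLTT}. A Caccioppoli inequality bounds the average of that matrix on a ball of radius $t\geq\sqrt M$ by $C(\eps^2+M^2/t^2)$. At the scale $\sqrt M$, a compactness argument shows that $e$ is nearly constant. We can therefore test the equation with a Green potential of the linearized operator. An inequality of Miranda--Talenti type shows that the Hessian of this potential is integrable up to the boundary of any convex domain. Each dyadic scale near the pole costs $C\eps^2$, which gives the rate $\eps^2\log(2/\eps)$.

To remove the logarithm, we compare $e$ near the pole with one periodic corrector. The energy of their difference is small, but it may be very degenerate. We control the other mixed energies by the iteration of B\l ocki \cite{Blocki}, which was used for real Monge--Amp\`ere equations by Berman \cite{Berman}.

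For general $u$, let $h(x)$ be the height of the largest section centered at $x$ inside $\Omega$. If $\Theta_s(u)<\infty$, this section has width at least $ch^{1/s}$. After it is normalized, the period is at most $C\eps h^{-1/s}$, and the preceding estimate gives a relative error $(\eps^s/h)^p$ for some $p>1$ when $s<2$. To add up these errors, we show that a bounded source supported in $\{h\leq H\}$ has a potential of size $O(H)$ for the linearized operator. This estimate holds for all convex domains and boundary values. Its proof uses a barrier of the kind employed by Le and Savin \cite{LS}. Since $p>1$, the sum over dyadic heights converges, and the total error is $O(\eps^s)$.

\section{Preliminaries}

We sum over repeated indices and write $a\simeq b$ if $cb\leq a\leq Cb$. We put $d(x)=\dist(x,\partial\Omega)$ and $q_A(x)=\frac12x\cdot Ax$. The letter $\ell$ denotes an affine function, and $\MA w$ is the Monge--Amp\`ere measure of a convex function $w$.

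\subsection{Convex solutions}\label{sec:convex}

We use the comparison principle, the weak continuity of $\MA$, and the following standard facts; see \cite{Figalli,Le}. The Dirichlet problem on a bounded convex domain is solvable for finite measures whenever the boundary values have a continuous convex extension \cite{Hartenstine}.

By John's lemma, a bounded open convex set $S$ satisfies $y+E\subset S\subset y+nE$ for some ellipsoid $E$ centered at the origin. If $a_1\leq\dots\leq a_n$ are its semiaxes, then
\begin{equation}\label{eq:tube}
|S+B_r|\simeq\prod_{i=1}^n(a_i+r)\qquad\text{for }r\geq0.
\end{equation}
If $w\in C(\overline S)$ is convex and $w=\ell$ on $\partial S$, then Alexandrov's estimates give
\begin{equation}\label{eq:alexandrov}
\begin{gathered}
(\ell-w)(x)^n\leq C_n(\diam S)^{n-1}\dist(x,\partial S)\,\MA w(S),\\
\max_S(\ell-w)^n\leq C_n|S|\,\MA w(S).
\end{gathered}
\end{equation}
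Together with the comparison principle and the superadditivity of $\MA$, they imply
\begin{equation}\label{eq:stability}
\|w_1-w_2\|_{L^\infty(S)}\leq\max_{\partial S}|w_1-w_2|+C_n\diam S\,\bigl(|\MA w_1-\MA w_2|(S)\bigr)^{1/n}.
\end{equation}
In the other direction, if $w$ is convex and $|w-\ell|\leq H$ on $S$, the interior gradient bound gives
\begin{equation}\label{eq:volume}
|S|\,\MA w(y+\tfrac12E)\leq C_nH^n.
\end{equation}
In particular, $|S|\leq CH^{n/2}$ if $\MA w\geq\lambda\,dx$.

We also need three regularity and existence results.
\begin{itemize}
\item[(R1)] Let $B_c\subset S\subset B_C$, $w=\ell$ on $\partial S$, and $\det D^2w=f\geq\lambda$ with $f\in C^{0,\beta}(\overline S)$, $0<\beta<1$. At a given positive distance from $\partial S$, the $C^{2,\beta}$ norm of $w-\ell$ and the matrix $(D^2w)^{-1}$ are bounded in terms of these data \cite{Caffarelli}.
\item[(R2)] A convex Alexandrov solution of $\det D^2w=1$ in $\R^n$ is a quadratic polynomial. This is the J\"orgens--Calabi--Pogorelov theorem; see \cite{Figalli}.
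\item[(R3)] Let $A>0$, and let $\nu_0\geq0$ be an $\eps\Z^n$-periodic measure with mean density $\det A$. There is an $\eps\Z^n$-periodic function $e_0$ of mean zero such that $q_A+e_0$ is convex and $\MA(q_A+e_0)=\nu_0$. Moreover, $|e_0|+\eps|De_0|\leq C_n|A|\eps^2$.
\end{itemize}
The bound in (R3) follows from periodicity and $D^2e_0\geq-A$. Existence is proved in \cite{Li} for smooth positive densities, and follows in general by mollification; see \cite[Theorem~1.2]{JLTTLiouville}.

Finally, let $\Lambda^{-1}I\leq A\leq\Lambda I$ and $L_A=(\cof A)^{ij}\partial_{ij}$. By a linear change of variables in the standard mollifier, we obtain a nonnegative $\eta\in C_c^\infty(B_1)$ of mass one that depends only on $x\cdot Ax$. By Newton's theorem on radial potentials, there is $\psi\in C_c^\infty(B_2)$ such that
\begin{equation}\label{eq:kernels}
\eta_{2t}-\eta_t=L_A\psi_t,\qquad \eta_t=t^{-n}\eta(\cdot/t),\qquad\psi_t=t^{2-n}\psi(\cdot/t).
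\end{equation}
The derivatives of $\eta$ and $\psi$ are bounded in terms of $n$ and $\Lambda$.

\subsection{Measures close to a density}

\begin{Definition}
Let $0<\eps\leq1$ and $\sigma\geq0$. A nonnegative measure $\nu$ on $\Omega$ is \emph{$(\eps,\sigma)$-close} to a bounded function $f$ if $\nu(B_\eps(x))\leq\Lambda\eps^n$ for all $x\in\R^n$, and if there is an even probability measure $K$ supported in $\overline B_\eps$ such that
\begin{equation}\label{eq:close}
\left|\int\zeta*K\,d\nu-\int\zeta f\,dx\right|\leq\sigma\|\zeta\|_{L^1}\qquad\text{for all }\zeta\in C_c(\{d>\eps\}).
\end{equation}
\end{Definition}

We allow $\Lambda$ to be enlarged by a controlled factor without comment. Closeness passes to subdomains, and it implies that $\nu-f\,dx\rightharpoonup0$ locally as $\eps,\sigma\to0$.

\begin{Lemma}\label{lem:periodic-close}
Assume \eqref{eq:F} and $\sqrt n\,\eps\leq1$. Then $F(x,x/\eps)\mu_\eps$ is $(\sqrt n\,\eps,C\eps^{m+\alpha})$-close to $\overline F$.
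\end{Lemma}

\begin{proof}
Call this measure $\nu$. The bound on balls is clear. Take $K(x)=\eps^{-n}\prod_i(1-|x_i|/\eps)_+$. If $d(x)>\sqrt n\,\eps$, then
\[
\nu*K(x)=\int_{[0,1)^n}\sum_{z\in\Z^n}\eps^nK\bigl(x-\eps(y+z)\bigr)F\bigl(\eps(y+z),y\bigr)\,d\mu(y).
\]
For each $y$, the weights $\eps^nK(x-\eps(y+z))$ at the points $\eps(y+z)$ have total mass one and barycenter $x$. By Taylor's formula, the sum is $F(x,y)+O(\eps^{m+\alpha})$.
\end{proof}

\begin{Lemma}\label{lem:close}
Let $\nu$ be $(\eps,\sigma)$-close to $f$.
\begin{itemize}
\item[(i)] $\nu(E)\leq C|E+B_\eps|$ for every Borel set $E$.
\item[(ii)] Let $T$ be a matrix with $\det T>0$ and $\kappa:=\eps\|T^{-1}\|\leq1$. Then the measure $E\mapsto(\det T)^{-1}\nu(x+TE)$ is $(\kappa,\sigma)$-close to $f(x+T\cdot)$.
\item[(iii)] Let $t\geq\eps$ and $B_{3t}(x)\subset\Omega$. If $\zeta$ is supported in $\overline B_t(x)$ and $\zeta+\frac a2|\cdot|^2$ is convex on $\R^n$, where $a\geq0$, then
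\[
\left|\int\zeta\,d(\nu-f)\right|\leq Ca\eps^2t^n+\sigma\|\zeta\|_{L^1}.
\]
\end{itemize}
\end{Lemma}

\begin{proof}
For (i), integrate $\nu(B_\eps(x))$ over $x\in E+B_\eps$. For (ii), push $K$ forward by $T^{-1}$, and use (i) together with $B_\eps\subset TB_\kappa$.

For (iii), put $w=\zeta+\frac a2|\cdot|^2$ and use \eqref{eq:kernels} with $A=I$ and the standard mollifier. Let $\ell$ support $w$ at $y$. Since $K$ is even and $w-\ell$ is nonnegative and subharmonic,
\[
0\leq(w*K-w)(y)\leq\sup_{B_\eps(y)}(w-\ell)\leq C(w*\eta_{4\eps}-w)(y).
\]
The function $\tau\mapsto w*\eta_\tau(y)$ is convex. Hence
\[
(w*\eta_{4\eps}-w)(y)\leq(w*\eta_{8\eps}-w*\eta_{4\eps})(y)\leq C\eps^{2-n}\Delta w(B_{8\eps}(y)).
\]
Now $\zeta*K-\zeta$ vanishes outside $B_{2t}(x)$ and differs from $w*K-w$ by at most $a\eps^2$. By Fubini's theorem and (i),
\[
\int|\zeta*K-\zeta|\,d\nu\leq C\eps^2\Delta w(B_{10t}(x))+Ca\eps^2t^n\leq Ca\eps^2t^n,
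\]
because $\Delta\zeta$ has total mass zero. The claim follows from \eqref{eq:close}.
\end{proof}

\subsection{Mixed discriminants}

Let $\D(X_1,\dots,X_n)$ be the symmetric multilinear form on $n\times n$ matrices with $\D(X,\dots,X)=\det X$. We write $X^{[k]}$ for $k$ copies of $X$. The form is nonnegative and monotone on positive semidefinite matrices. In particular, if $\mathbf P$ is a list of $n-1$ such matrices, then $(p,q)\mapsto\D(p\otimes q,\mathbf P)$ is symmetric and satisfies the Cauchy--Schwarz inequality. If $P\geq0$ and $0\leq P_i\leq C(I+P)$, conjugation by $(I+P)^{-1/2}$ gives
\begin{equation}\label{eq:crude}
|\D(X_1,\dots,X_j,P_{j+1},\dots,P_n)|\leq C|X_1|\cdots|X_j|\det(I+P).
\end{equation}

Let $\mathbf W$ be a list of $n-2$ Hessians of smooth functions. Then $\D(X,Y,\mathbf W)=Q^{ijkl}X_{ij}Y_{kl}$, where $Q$ is antisymmetric in $(i,k)$ and in $(j,l)$, and divergence-free in each index. For smooth $a,b$ and compactly supported $\zeta$, integration by parts gives
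\begin{align}
\int\zeta\,\D(D^2a,D^2b,\mathbf W)&=-\int\D(D^2\zeta,Da\otimes Db,\mathbf W),\label{eq:ibp1}\\
\int\zeta\,\D(Db\otimes Db,D^2a,\mathbf W)&=\int\zeta\,\D(Db\otimes Da,D^2b,\mathbf W)\nonumber\\
&\qquad-\int\D(Db\otimes Db,D\zeta\otimes Da,\mathbf W).\label{eq:ibp2}
\end{align}
For a Hessian field $H$, we denote the tested nonlinear remainder by
\[
\mathcal N_H[e]:=\int\zeta\bigl(\det(H+D^2e)-\det H-(\cof H)^{ij}e_{ij}\bigr).
\]
By Taylor's formula and \eqref{eq:ibp1},
\begin{equation}\label{eq:remainder}
\mathcal N_H[e]=-n(n-1)\int_0^1(1-\tau)\int\D\bigl(D^2\zeta,De\otimes De,(H+\tau D^2e)^{[n-2]}\bigr)\,dx\,d\tau.
\end{equation}

The next lemma extends the Miranda--Talenti inequality for the Laplacian; see \cite[Chapter~3]{Grisvard}. No modulus of continuity of the coefficients enters its constant.

\begin{Lemma}\label{lem:MT}
Let $\Omega$ be smooth and convex, and let $u,w\in C^{2,\beta}(\overline\Omega)$ satisfy $\Lambda^{-1}I\leq D^2u\leq\Lambda I$ and $w=0$ on $\partial\Omega$. Then
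\[
\|D^2w\|_{L^2(\Omega)}\leq C(n,\Lambda)\|(\cof D^2u)^{ij}w_{ij}\|_{L^2(\Omega)}.
\]
\end{Lemma}

\begin{proof}
By approximation, we may take $u$ and $w$ smooth. With $\mathbf W=(D^2u)^{[n-2]}$ and $(u^{ij})=(D^2u)^{-1}$,
\[
n(n-1)\D(D^2w,D^2w,\mathbf W)=\det D^2u\,\bigl[(u^{ij}w_{ij})^2-u^{ik}u^{jl}w_{ij}w_{kl}\bigr].
\]
It suffices to show that the integral of the left side is nonnegative. If $\mathbf n$ is the outer normal, then $Dw=w_{\mathbf n}\mathbf n$ on $\partial\Omega$, so
\[
\int_\Omega\D(D^2w,D^2w,\mathbf W)=\int_{\partial\Omega}w_{\mathbf n}\,\D(\mathbf n\otimes\mathbf n,D^2w,\mathbf W).
\]
The last discriminant depends only on the restrictions of $D^2w$ and $D^2u$ to the tangent plane. There $D^2w=w_{\mathbf n}\mathrm{II}$, where the second fundamental form $\mathrm{II}$ is nonnegative. Hence the boundary integrand is nonnegative.
\end{proof}

\section{Estimates for uniformly convex solutions}\label{sec:uniform}

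Throughout this section, $0<\beta<1$ and
\begin{equation}\label{eq:uniform}
\diam\Omega\leq\Lambda,\qquad\Lambda^{-1}I\leq D^2u\leq\Lambda I,\qquad f:=\det D^2u,\qquad\|f\|_{C^{0,\beta}(\overline\Omega)}\leq\Lambda.
\end{equation}
Constants depend only on $n,\beta,\Lambda$, unless indicated otherwise.

\begin{Theorem}\label{thm:uniform}
Assume \eqref{eq:uniform}. Let $v\in C(\overline\Omega)$ be convex with $v=u$ on $\partial\Omega$, and let $\nu=\MA v$.
\begin{itemize}
\item[(a)] If $\nu$ is $(\eps,\sigma)$-close to $f$, then $\|v-u\|_{L^\infty(\Omega)}\leq C\bigl(\eps^2\log(2/\eps)+\sigma\bigr)$.
\item[(b)] Let $\eps'=\eps/\sqrt n$ with $0<\eps\leq1$. If $\nu=F(x,x/\eps')\mu_{\eps'}$ and $f=\overline F$, where \eqref{eq:F} holds with $m=\alpha=1$, then $\|v-u\|_{L^\infty(\Omega)}\leq C\eps^2$.
\end{itemize}
\end{Theorem}

By Lemma~\ref{lem:periodic-close}, the hypothesis of (a) holds in case (b) with $\sigma=C\eps^2$. We write
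\[
e=v-u,\qquad M=\|e\|_{L^\infty(\Omega)},\qquad U=\cof D^2u,\qquad L=U^{ij}\partial_{ij}=\partial_i(U^{ij}\partial_j).
\]
By \eqref{eq:stability}, $M\leq C$. We may assume that $M\geq\eps^2$. Applying (R1) to sections of $u$, which are comparable to balls, gives
\begin{equation}\label{eq:holder}
[D^2u]_{C^{0,\beta}(B_{d(x)/2}(x))}\leq Cd(x)^{-\beta}.
\end{equation}
Since $D^2e\geq-\Lambda I$, for $t\geq\sqrt M$ and $B_{4t}(x)\subset\Omega$ we have
\begin{equation}\label{eq:mass}
|De|\leq C\sqrt M\quad\text{in }B_{3t}(x),\qquad\int_{B_{3t}(x)}\det(I+D^2v)\leq Ct^n.
\end{equation}
The last integral is the volume of the image of $B_{3t}(x)$ under $y\mapsto y+\partial v(y)$.

In the interior integrations by parts below, we treat $u$, $v$ and the periodic corrector as smooth. To justify this, mollify them. The bounds above are preserved. The equations enter only through integrals of continuous compactly supported functions against Monge--Amp\`ere measures, and these integrals converge.

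\subsection{Oscillation at small scales}

\begin{Lemma}\label{lem:oscillation}
For all $R\geq1$ and $0<\theta<1$, there is $\tau_0\in(0,1)$, depending only on $R,\theta,n,\beta,\Lambda$, with the following property. If $\eps^2\leq\tau_0M$ and $\sigma\leq\tau_0$, then
\[
|e(x)-e(y)|\leq\theta M\qquad\text{for all }x,y\in\overline\Omega\text{ with }|x-y|\leq R\sqrt M.
\]
\end{Lemma}

\begin{proof}
Divide lengths by $\sqrt M$, and divide $u$ and $v$ by $M$. Then $|e|\leq1$, and $\nu$ is $(\eps/\sqrt M,\sigma)$-close to $f$. We first prove that
\begin{equation}\label{eq:boundary}
|e|\leq Cd^{1/n}.
\end{equation}
Suppose $d(x)<1$, and let $y$ be a nearest boundary point. Follow the ray from $y$ through $x$ until it has length one or leaves $\Omega$. Semiconvexity of $e$ on this segment gives $e(x)\leq Cd(x)$. Next, let $\ell$ be the tangent plane of $u$ at $y$. Then $v\geq\ell$ on $\partial\Omega$ and $v\geq\ell+c|\cdot-y|^2-1$ in $\Omega$. Thus the set $\{v<\ell\}$ lies in $B_C(y)$, and $v=\ell$ on its boundary. By \eqref{eq:alexandrov}, $v(x)\geq\ell(x)-Cd(x)^{1/n}$. Since $u(x)\leq\ell(x)+Cd(x)^2$, we obtain \eqref{eq:boundary}.

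Suppose the lemma fails along a sequence with $\tau_0\to0$. One of the two points satisfies $|e|\geq\theta/2$, so it stays away from the boundary. Move it to the origin and subtract the tangent plane of $u$ there from $u$ and $v$. Extend $e$ by zero. By \eqref{eq:boundary} and semiconvexity, the functions $e$ are equicontinuous on $\R^n$. Along a subsequence we obtain a convex open set $\Omega_\infty$ and convex functions $u_\infty,v_\infty$ with
\[
\Lambda^{-1}I\leq D^2u_\infty\leq\Lambda I,\qquad\MA u_\infty=\MA v_\infty=f_\infty\,dx\quad\text{in }\Omega_\infty.
\]
The limit $e_\infty=v_\infty-u_\infty$ is continuous, vanishes outside $\Omega_\infty$, satisfies $|e_\infty|\leq1$, and is not constant.

If $\Omega_\infty=\R^n$, then $M\to0$ along the sequence, so $f_\infty$ is constant. By (R2), $e_\infty$ is a bounded polynomial, which is a contradiction. Otherwise, we choose coordinates with $\Omega_\infty\subset\{x_n>0\}$ and consider
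\[
b_\rho(x)=\rho^{-2}\bigl(|x'|^2+a(2\rho x_n-x_n^2)\bigr)\quad\text{in }\Omega_\infty\cap\{|x'|<\rho,\ x_n<\rho\}.
\]
For $a\geq1$, we have $b_\rho\geq|e_\infty|$ on the boundary of this set. Fix $a$ so large that $(\cof D^2u_\infty)^{ij}(b_\rho)_{ij}\leq-\rho^{-2}$. For large $\rho$, the functions $u_\infty\pm b_\rho$ are then convex, and
\[
\det D^2(u_\infty+b_\rho)\leq f_\infty\leq\det D^2(u_\infty-b_\rho).
\]
The comparison principle gives $|e_\infty|\leq b_\rho$. Letting $\rho\to\infty$, we find $e_\infty=0$, again a contradiction.
\end{proof}

\subsection{The linearized equation at large scales}

\begin{Lemma}\label{lem:linear}
Let $\zeta\in C_c^2(\Omega)$. Suppose its support is covered by finitely many balls $B_j$ of radii $t_j\geq\sqrt M$ with $10B_j\subset\Omega$. Then
\[
\left|\int e\,L\zeta\right|\leq\sigma\|\zeta\|_{L^1}+C\sum_jt_j^n\left(\eps^2+\sigma M+\frac{M^2}{t_j^2}\right)\|D^2\zeta\|_{L^\infty(3B_j)}.
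\]
\end{Lemma}

\begin{proof}
Since $L$ is formally self-adjoint,
\begin{equation}\label{eq:split}
\int e\,L\zeta=\int\zeta\,d(\nu-f)-\mathcal N_{D^2u}[e].
\end{equation}
On $2B_j$ we have $|\zeta-\zeta*K|\leq C\eps^2\|D^2\zeta\|_{L^\infty(3B_j)}$, and $\nu(2B_j)\leq Ct_j^n$. Together with \eqref{eq:close}, this bounds the first term.

For the second term, put $\overline U=\int_0^1\cof(D^2u+\tau D^2e)\,d\tau$. This matrix is nonnegative and divergence-free, and $\partial_i(\overline U^{ij}e_j)=\nu-f$. Since $(1-\tau)I\leq\Lambda(D^2u+\tau D^2e)$, formula \eqref{eq:remainder} gives
\[
|\mathcal N_{D^2u}[e]|\leq C\int|D^2\zeta|\,\overline U^{ij}e_ie_j.
\]
Fix one of the balls, say $B$ of radius $t$. Let $\xi$ be a standard cutoff equal to one on $B$ and supported in $2B$. Testing with $\xi^2e$ and using Young's inequality, we obtain
\[
\int\xi^2\overline U^{ij}e_ie_j\leq2\left|\int\xi^2e\,d(\nu-f)\right|+4M^2\int\overline U^{ij}\xi_i\xi_j.
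\]
By \eqref{eq:mass}, the last term is at most $CM^2t^{n-2}$. Also $D^2(\xi^2e)\geq-CI$, by \eqref{eq:mass} and $t\geq\sqrt M$. Lemma~\ref{lem:close}(iii) therefore bounds the first term by $Ct^n(\eps^2+\sigma M)$. Summing over the balls proves the lemma.
\end{proof}

For the next two lemmas, fix $x_0\in\Omega$ and put $d_0=d(x_0)$ and $A=D^2u(x_0)$. We use the kernels \eqref{eq:kernels} for this matrix, translated so that they are centered at $x_0$.

\begin{Lemma}\label{lem:far}
Let $\vartheta>0$, $\vartheta d_0/2\leq\rho<d_0/20$ and $20\sqrt M\leq r<d_0/4$. Then
\[
\left|\int e\,\eta_\rho\right|\leq C_\vartheta\left(\eps^2+\sigma+\frac{M^2}{r^2}+\sup_{\{d\leq2r\}}|e|\right).
\]
\end{Lemma}

\begin{proof}
Constants in this proof may depend on $\vartheta$. We will not use the boundary condition for $v$. By exhausting $\Omega$ with smooth convex subdomains, we may therefore assume that $\Omega$ is smooth and $u\in C^{2,\beta}(\overline\Omega)$. Let $G\geq0$ solve
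\[
-LG=\eta_\rho\quad\text{in }\Omega,\qquad G=0\quad\text{on }\partial\Omega.
\]

\noindent\textbf{Step 1.} We claim that
\begin{equation}\label{eq:green}
\int_{\{d<t\}}G\leq Ct\min\{t,d_0\}\quad\text{for }t>0,\qquad\int_\Omega|D^2G|\leq C.
\end{equation}
Since $d$ is concave, the function $\Phi=t^2-(t-d)_+^2$ satisfies $-L\Phi\geq c\mathbf 1_{\{d<t\}}$ in the sense of measures. It vanishes on $\partial\Omega$, and $\Phi\leq\min\{t^2,2td\}$. Thus $c\int_{\{d<t\}}G\leq\int\Phi\eta_\rho$, which gives the first bound.

The extension of $G$ by zero is a subsolution of a uniformly elliptic equation in divergence form. For $x\in\Omega$ and $R=d_0+|x-x_0|$, the set $B_{R/8}(x)\cap\Omega$ lies in $\{d<2R\}$. It meets the support of $\eta_\rho$ only if $R\leq2d_0$. The local boundedness estimate \cite[Theorem~8.17]{GT}, in its $L^1$ form, gives
\begin{equation}\label{eq:decay}
G(x)\leq Cd_0(d_0+|x-x_0|)^{1-n}.
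\end{equation}
For $k\geq0$, put $R_k=2^kd_0$. Let $Z_0=B_{d_0}(x_0)$ and $Z_k=B_{R_k}(x_0)\setminus B_{R_{k-1}}(x_0)$ for $k\geq1$. Apply Lemma~\ref{lem:MT} to $\xi_kG$, where $\xi_k$ is a cutoff at scale $R_k$ that equals one on $Z_k$. The Caccioppoli inequality up to the boundary and \eqref{eq:decay} give
\[
\|D^2G\|_{L^2(Z_k\cap\Omega)}\leq CR_k^{n/2-2}\,d_0R_k^{1-n}.
\]
Hence $\|D^2G\|_{L^1(Z_k\cap\Omega)}\leq C2^{-k}$, and \eqref{eq:green} follows.

\smallskip
\noindent\textbf{Step 2.} Cover $\{d\geq r\}$ by balls $B_j$ with centers $x_j$ in this set and radii $t_j=d(x_j)/20$, so that the balls $10B_j$ have bounded overlap. If $10B_j$ misses the support of $\eta_\rho$, then \eqref{eq:holder} and the interior Schauder estimates give
\[
\|D^kG\|_{L^\infty(3B_j)}\leq Ct_j^{-n-k}\|G\|_{L^1(10B_j)}\qquad(k=0,1,2).
\]
Affine functions solve the equation. Subtracting one from $G$ and using the Poincar\'e inequality, we also obtain
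\[
t_j^n\|D^2G\|_{L^\infty(3B_j)}\leq C\|D^2G\|_{L^1(10B_j)}.
\]
The remaining balls are bounded in number and have $t_j\simeq d_0$. For them, \eqref{eq:decay} and the Schauder estimates give $|D^2G|\leq Cd_0^{-n}$ on $3B_j$.

Choose a cutoff $\chi$ that vanishes on $\{d\leq r\}$, equals one on $\{d\geq2r\}$, and satisfies $|D^k\chi|\leq Cr^{-k}$ for $k\leq2$. If $3B_j$ meets $\{d\leq2r\}$, then $t_j\simeq r$, and $10B_j$ lies in $\{d<4r\}$ and misses the support of $\eta_\rho$. Consequently,
\[
\sum_jt_j^n\|D^2(\chi G)\|_{L^\infty(3B_j)}+\int|L(\chi G)+\eta_\rho|\leq C+C\int_\Omega|D^2G|+\frac C{r^2}\int_{\{d<4r\}}G\leq C.
\]
The function $L(\chi G)+\eta_\rho$ is supported in $\{d\leq2r\}$, and $\|G\|_{L^1}\leq C$ by \eqref{eq:green}. Applying Lemma~\ref{lem:linear} to $\zeta=\chi G$ completes the proof.
\end{proof}

\subsection{Cancellation for periodic measures}

\begin{Lemma}\label{lem:near}
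Assume the hypotheses of Theorem~\ref{thm:uniform}(b). If $\sqrt M\leq t\leq d_0/20$, then
\[
\left|\int e\,L\psi_t\right|\leq CM\omega^{1/2^n},\qquad\text{where }\omega:=\left(\frac t{d_0}\right)^\beta+\frac{\sqrt M}t.
\]
\end{Lemma}

\begin{proof}
Note that $\omega\leq2$, $t\leq C\omega$ and $\eps/t\leq\omega$. We use \eqref{eq:split} with $\zeta=\psi_t$, and take this test function in $\mathcal N$.

\smallskip
\noindent\textbf{Step 1. The frozen problem.} Put $\phi=\psi_t-\psi_t*K$. Then $\int\phi=0$ and $|D^k\phi|\leq C\eps^2t^{-n-k}$ for $k\leq2$. By \eqref{eq:close}, Lemma~\ref{lem:close}(iii) applied to $\phi$, and the Lipschitz bound for $f$,
\begin{equation}\label{eq:source}
\left|\int\psi_t\,d(\nu-f)\right|\leq C\eps^2t^2+\left|\int\phi\,d(\nu-f)\right|+\left|\int\phi f\right|\leq C\eps^2t+C\frac{\eps^4}{t^2}\leq CM\omega.
\end{equation}
Let $\nu_0=F(x_0,x/\eps')\mu_{\eps'}$, which has mean density $f(x_0)=\det A$. Let $e_0$ be given by (R3). Then $|e_0|\leq CM$ and $|De_0|\leq C\sqrt M$, and \eqref{eq:mass} also holds with $q_A+e_0$ in place of $v$. We have
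\[
\mathcal N_A[e_0]=\int\psi_t\,d(\nu_0-f(x_0))-\int e_0\,L_A\psi_t.
\]
The first term is estimated as in \eqref{eq:source}. Since $e_0$ is periodic with mean zero, the second is at most $C\eps^3\|D^3\psi_t\|_{L^1}\leq C\eps^3/t$ in absolute value. Hence $|\mathcal N_A[e_0]|\leq CM\omega$.

By \eqref{eq:holder}, we can choose $A'=A+C\omega I$ so that $0\leq A'-D^2u\leq C\omega I$ in $B_{3t}(x_0)$. From \eqref{eq:remainder}, \eqref{eq:crude} and \eqref{eq:mass},
\[
|\mathcal N_{D^2u}[e]-\mathcal N_{A'}[e]|+|\mathcal N_A[e_0]-\mathcal N_{A'}[e_0]|\leq CM\omega.
\]
It remains to estimate $\mathcal N_{A'}[e]-\mathcal N_{A'}[e_0]$.

\smallskip
\noindent\textbf{Step 2. Mixed energies.} Put
\[
b=e-e_0,\qquad e_\tau=e_0+\tau b,\qquad v_\tau=q_{A'}+e_\tau,\qquad w=v_{1/2}.
\]
For $0\leq\tau\leq1$ we have $0\leq D^2v_\tau\leq2D^2w$ in $B_{3t}(x_0)$, and $\int_{B_{3t}(x_0)}\det(I+D^2w)\leq Ct^n$. Let $\xi$ be a standard cutoff equal to one on $B_{2t}(x_0)$ and supported in $B_{3t}(x_0)$. Define
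\[
I_k=\frac1{Mt^n}\int\xi\,\D\bigl(Db\otimes Db,(D^2w)^{[k]},(A')^{[n-1-k]}\bigr),\qquad0\leq k\leq n-1.
\]
We claim that
\begin{equation}\label{eq:mixed}
I_k\leq C\omega^{1/2^{n-1-k}}.
\end{equation}
Let $V=\int_0^1\cof D^2v_\tau\,d\tau$. Then $V\geq c\cof D^2w$, because $D^2v_\tau\geq\frac12D^2w$ for $\frac14\leq\tau\leq\frac34$. Moreover,
\[
\int\xi V^{ij}b_ib_j=-\int\xi b\,d(\MA v_1-\MA v_0)-\int b\,V^{ij}b_i\xi_j.
\]
The last term is $O(M^{3/2}t^{n-1})=O(M\omega t^n)$. In the first term, replacing $\MA v_1$ by $\nu$ and $\MA v_0$ by $\nu_0$ costs $O(M\omega t^n)$, by \eqref{eq:crude} and \eqref{eq:mass}. Finally, $|\nu-\nu_0|(B_{3t}(x_0))\leq Ct^{n+1}$. This proves \eqref{eq:mixed} for $k=n-1$.

For $k\leq n-2$, let $\mathbf W=\bigl((D^2w)^{[k]},(A')^{[n-2-k]}\bigr)$. By \eqref{eq:ibp2},
\[
Mt^n(I_{k+1}-I_k)=\int\xi\,\D(Db\otimes De_{1/2},D^2b,\mathbf W)-\int\D(Db\otimes Db,D\xi\otimes De_{1/2},\mathbf W).
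\]
The last integral is $O(M\omega t^n)$ by \eqref{eq:crude}. In the first, write $D^2b=D^2v_1-D^2v_0$ and apply the Cauchy--Schwarz inequality to each part. Since $|De_{1/2}|^2\leq CM$, we obtain
\[
I_k\leq I_{k+1}+CI_{k+1}^{1/2}+C\omega.
\]
Now \eqref{eq:mixed} follows by downward induction.

\smallskip
\noindent\textbf{Step 3.} Differentiating in $\tau$ and using \eqref{eq:ibp1}, we find
\begin{align*}
\frac d{d\tau}\mathcal N_{A'}[e_\tau]&=n\sum_{k=0}^{n-2}\int\psi_t\,\D\bigl(D^2b,D^2e_\tau,(D^2v_\tau)^{[k]},(A')^{[n-2-k]}\bigr)\\
&=-n\sum_{k=0}^{n-2}\int\D\bigl(D^2\psi_t,Db\otimes De_\tau,(D^2v_\tau)^{[k]},(A')^{[n-2-k]}\bigr).
\end{align*}
The matrix $D^2\psi_t$ is a difference of two matrices lying between $0$ and $Ct^{-n}\xi A'$. By the Cauchy--Schwarz inequality and \eqref{eq:mixed}, the right side is at most $CM\sum_kI_k^{1/2}\leq CM\omega^{1/2^n}$ in absolute value. Integration in $\tau$ proves the lemma.
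\end{proof}

\subsection{Proof of the estimates}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We will choose $\vartheta\in(0,\frac1{20})$, $N\geq20$ and $\theta\in(0,1)$, in this order. Let $\tau_0$ be given by Lemma~\ref{lem:oscillation} with $R=4N/\vartheta$. If $\eps^2>\tau_0M$ or $\sigma>\tau_0$, both conclusions follow at once, since $M\leq C$. We therefore assume that the conclusion of that lemma holds.

Put $r=N\sqrt M$ and choose $x_0$ with $|e(x_0)|=M$. Since $e=0$ on $\partial\Omega$,
\[
d_0>\frac{4r}\vartheta,\qquad\sup_{\{d\leq2r\}}|e|\leq\theta M,\qquad\left|e(x_0)-\int e\,\eta_r\right|\leq\theta M.
\]
Choose $J\in\mathbb N$ so that $\rho=2^Jr\in(\vartheta d_0/2,\vartheta d_0]$. With sums over $t=r,2r,\dots,\rho/2$, we have
\[
\int e\,\eta_r=\int e\,\eta_\rho-\sum_t\int e\,L_A\psi_t.
\]
By \eqref{eq:holder}, $|\int e\,(L-L_A)\psi_t|\leq CM(t/d_0)^\beta$. Lemma~\ref{lem:far} now gives
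\begin{equation}\label{eq:absorb}
M\leq C\vartheta^\beta M+\sum_t\left|\int e\,L\psi_t\right|+C_\vartheta\bigl(\eps^2+\sigma+N^{-2}M+\theta M\bigr).
\end{equation}
In case (a), Lemma~\ref{lem:linear} bounds the sum by
\[
C\sum_t\left(\sigma t^2+\eps^2+\sigma M+\frac{M^2}{t^2}\right)\leq C\bigl(\sigma+\eps^2\log(2/\eps)+N^{-2}M\bigr).
\]
Here we used $J\leq C\log(C/M)$, which implies $JM\leq C$ and $J\leq C\log(2/\eps)$. In case (b), Lemma~\ref{lem:near} bounds the sum by $C(\vartheta^{\beta/2^n}+N^{-1/2^n})M$. In either case, we choose $\vartheta$ small, then $N$ large, and then $\theta$ small, so that the multiples of $M$ on the right side of \eqref{eq:absorb} can be absorbed.
\end{proof}

\section{Estimates for general convex solutions}\label{sec:general}

In this section we prove the following stability estimate, in which the measure need not be periodic.

\begin{Theorem}\label{thm:general}
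Let $0<s<2$ and $0<\beta<1$. Let $u,v\in C(\overline\Omega)$ be convex, with $u=v$ on $\partial\Omega$ and $\det D^2u=f\geq\lambda$. Assume that $\diam\Omega$, $\|f\|_{C^{0,\beta}(\overline\Omega)}$ and $\Theta_s(u)$ are at most $\Lambda$. If $\nu=\MA v$ is $(\eps,\sigma)$-close to $f$, then
\[
\|v-u\|_{L^\infty(\Omega)}\leq C(\eps^s+\sigma),
\]
where $C$ depends only on $n,s,\beta,\lambda,\Lambda$.
\end{Theorem}

We first reduce to a smooth solution. Exhaust $\Omega$ by smooth uniformly convex domains $\Omega_k\Subset\Omega$. On $\overline\Omega_k$, take mollifications $f_k$ of $f$ and $\varphi_k$ of $u$ with uniform errors tending to zero. By \cite{CNS}, the problem $\det D^2u_k=f_k$, $u_k=\varphi_k$ on $\partial\Omega_k$, has a convex solution in $C^\infty(\overline\Omega_k)$. By \eqref{eq:stability}, $\|u_k-u\|_{L^\infty(\Omega_k)}\to0$. For large $k$, the measure $\nu$ is $(\eps,\sigma+\eps^s)$-close to $f_k$, and $|v-u_k|\leq\eps^s$ on $\partial\Omega_k$. After renaming, it suffices to prove the estimate under the following assumptions:
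\begin{itemize}
\item $\Omega$ is smooth, $u\in C^\infty(\overline\Omega)$, and $D^2u>0$ on $\overline\Omega$;
\item $|v-u|\leq\eps^s$ on $\partial\Omega$;
\item $u$ differs by at most $\eps^s$ from a function with $\Theta_s\leq\Lambda$.
\end{itemize}
The smoothness is used only qualitatively. As before, we write $e=v-u$ and $M=\|e\|_\infty\leq C$.

\subsection{Normalized sections}

\begin{Lemma}\label{lem:fat}
Let $S\subset\Omega$ be open and convex, and suppose that
\[
|u-\ell|\leq H\quad\text{on }S,\qquad H^n\leq C_1|S|\,|S+B_\eps|.
\]
If $H/\eps^s$ is sufficiently large, then $S$ contains a ball of radius $cH^{1/s}$, and $|S|\simeq H^{n/2}$. The constants may depend on $C_1$.
\end{Lemma}

\begin{proof}
The second hypothesis gives $H\leq C$. Put $r=\min\{1,(2H)^{1/s}\}\simeq H^{1/s}$. Then $|S||S+B_r|\leq CH^n$. This follows from the bound on $\Theta_s$ if $2H\leq1$, and from the bound on $\diam\Omega$ otherwise. Hence $|S+B_r|\leq C|S+B_\eps|$. Since $r\geq\eps$, \eqref{eq:tube} gives $a_1+r\leq C(a_1+\eps)$. If $r/\eps$ is large, then $a_1\geq cr$. It follows that $|S|\simeq|S+B_\eps|\simeq|S+B_r|$, and so $|S|^2\simeq H^n$.
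\end{proof}

Let $\ell_x$ be the tangent plane of $u$ at $x$, and set
\[
h(x)=\min_{\partial\Omega}(u-\ell_x),\qquad S(x)=\{u-\ell_x<h(x)\}.
\]
The function $h$ is Lipschitz on $\overline\Omega$ and positive in $\Omega$. Fix $x\in\Omega$ and write $h=h(x)$. By \eqref{eq:alexandrov} and \eqref{eq:volume}, $|S(x)|\simeq h^{n/2}$, and in particular $h\leq C$. John's lemma and \eqref{eq:alexandrov} give a matrix $T$ with
\[
\det T=h^{n/2},\qquad B_c\subset\widehat S:=T^{-1}(S(x)-x)\subset B_C,\qquad\|T\|\leq C.
\]
By Lemma~\ref{lem:fat},
\begin{equation}\label{eq:T}
\|T^{-1}\|\leq Ch^{-1/s}\qquad\text{if }h\geq C\eps^s.
\end{equation}
The \emph{normalization at $x$} consists of the domain $\widehat\Omega=T^{-1}(\Omega-x)$ and the functions
\[
\widehat u(y)=\frac{(u-\ell_x)(x+Ty)}h,\qquad\widehat v(y)=\frac{(v-\ell_x)(x+Ty)}h,\qquad\widehat f(y)=f(x+Ty).
\]
We have $\det D^2\widehat u=\widehat f$, and $\MA\widehat v$ is the measure in Lemma~\ref{lem:close}(ii). Since $\|T\|\leq C$, the estimates (R1) apply uniformly to $\widehat u$ in $\widehat S$. The operator
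\[
\mathcal L=u^{ij}\partial_{ij},\qquad(u^{ij})=(D^2u)^{-1},
\]
is invariant: if $\widehat\Psi=h^{-1}\Psi(x+T\cdot)$, then $\widehat{\mathcal L}\widehat\Psi=(\mathcal L\Psi)(x+T\cdot)$.

The function $\widehat h(y)=h(x+Ty)/h$ is the minimum over $z\in\partial\widehat\Omega$ of $\widehat u(z)-\widehat u(y)-D\widehat u(y)\cdot(z-y)$. By convexity, $\widehat u(z)\geq c|z|$ on $\partial\widehat\Omega$. For small $|y|$, the minimum is therefore attained with $|z|\leq C$. Thus there is a uniform $r_0>0$ such that $B_{4r_0}\subset\widehat S$ and
\begin{equation}\label{eq:h}
\tfrac12\leq\widehat h\leq2,\qquad|D\widehat h|\leq C\qquad\text{in }B_{2r_0}.
\end{equation}

\subsection{An affine invariant barrier}

\begin{Lemma}\label{lem:barrier}
Let $g$ be Lipschitz on $\overline\Omega$, with $0\leq g\leq1$ and $g=0$ on $\{h>H\}$. If $\mathcal L\Psi=-g$ in $\Omega$ and $\Psi=0$ on $\partial\Omega$, then $0\leq\Psi\leq CH$.
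\end{Lemma}

\begin{proof}
We may assume that $\max\Psi>0$. By the maximum principle, the maximum is attained at a point $x\in\Omega$ with $h(x)\leq H$. Normalize at $x$, and put $a=\widehat\Psi(0)=\max\widehat\Psi$. We must show that $a\leq C$.

The set $Z=\widehat\Omega\cap\{\widehat u<4\}$ lies in $4\widehat S$ by convexity. Since $\widehat{\mathcal L}\widehat u=n$, the function
\[
z=a-\widehat\Psi+\frac{4-\widehat u}n
\]
satisfies
\[
z\geq0,\quad\widehat{\mathcal L}z\leq0\quad\text{in }Z,\qquad z\geq a\quad\text{on }\partial Z\cap\partial\widehat\Omega,\qquad z(0)=\frac4n.
\]
There is $y_0\in\partial\widehat\Omega$ with $\widehat u(y_0)=1$. Choose orthonormal coordinates $(\xi',\xi_n)$ with origin at $y_0$ such that $\xi_n>0$ in $\widehat\Omega$. Then $Z\subset\{|\xi|<R\}$ for a uniform $R$. Set
\[
P=R^{-2}|\xi'|^2+b\,\xi_n(\xi_n-R),
\]
where $b\geq1$ is fixed so that $\det D^2P\geq\Lambda$. The arithmetic--geometric mean inequality gives $\widehat{\mathcal L}P\geq n$, and $P\leq1$ in $Z$. Hence $\frac14(P+3-\widehat u)$ is a subsolution in $Z$. It is nonpositive where $\widehat u=4$ and at most one on $\partial Z\cap\partial\widehat\Omega$. By the maximum principle,
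\[
z\geq\frac a4(P+3-\widehat u)\quad\text{in }Z.
\]
In particular, $z\geq a/4$ on $\widehat S\cap\{\xi_n\leq1/(bR)\}$, where $P\geq-1$ and $\widehat u<1$.

This set contains the image of $B_{4r_0}$ under a homothety with center $y_0$ and small uniform ratio. So $z\geq a/4$ on a ball of uniform radius at a uniform distance from $\partial\widehat S$. By (R1), $\widehat{\mathcal L}$ is uniformly elliptic in a uniform neighborhood of the convex hull of this ball and the origin. The weak Harnack inequality \cite[Theorem~9.22]{GT}, applied along a chain of balls, gives $z(0)\geq ca$. Therefore $a\leq C$.
\end{proof}

Fix $p\in(1,2)$ with $ps<2$. For a constant $N_1\geq1$ to be chosen later, set
\[
\delta=N_1(\eps^s+\sigma),\qquad g=\delta+\left(\frac\delta{\delta+h}\right)^p.
\]
Let $\Psi\in C^{2,\beta}(\overline\Omega)$ solve $\mathcal L\Psi=-g$ with zero boundary values. The second term of $g$ is bounded by a finite sum $C\sum_{k\geq0}2^{-pk}g_k$, where the $g_k$ are Lipschitz, $0\leq g_k\leq1$, and $g_k=0$ on $\{h>2^{k+1}\delta\}$. Since $p>1$ and $h\leq C$, Lemma~\ref{lem:barrier} gives
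\begin{equation}\label{eq:Psi}
0\leq\Psi\leq C\delta+C\sum_{k\geq0}2^{-pk}2^k\delta\leq C\delta.
\end{equation}
Here and below, $C$ is independent of $N_1$.

\subsection{Proof of the stability estimate}

Suppose that $M\geq N_2\delta$ for a large constant $N_2$. Choose the sign so that $\max(\pm e)=M$, and let $x_0$ be a maximum point of $\pm e-\Psi$. By \eqref{eq:Psi},
\begin{equation}\label{eq:near-max}
\pm e(x_0)\geq M-C\delta.
\end{equation}
In particular, $x_0\in\Omega$.

\begin{Lemma}\label{lem:height}
If $N_2$ is sufficiently large, independently of $N_1$, then $h(x_0)\geq M/4$.
\end{Lemma}

\begin{proof}
Suppose first that the sign is $+$. Let $\ell$ support $v$ at $x_0$. Then $u-\ell\geq-M$ in $\Omega$, $u-\ell\geq-\delta$ on $\partial\Omega$, and $(u-\ell)(x_0)\leq-M+C\delta$. A minimum point $x_1$ of $u-\ell$ is therefore interior, with
\[
h(x_1)\geq M-C\delta\geq M/2,\qquad(u-\ell_{x_1})(x_0)\leq C\delta.
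\]
In the normalization at $x_1$, the point $x_0$ corresponds to a point where $\widehat u\leq C/N_2$. By (R1), this point lies in $B_{r_0}$ when $N_2$ is large. Then \eqref{eq:h} gives $h(x_0)\geq M/4$.

Suppose now that the sign is $-$. Put $\ell=\ell_{x_0}$ and $S=\{v<\ell-M/2\}$. Since $v\geq\ell-\delta$ on $\partial\Omega$, we have $S\Subset\Omega$. By \eqref{eq:near-max}, the depth of $S$ at $x_0$ is at least $M/4$. So \eqref{eq:alexandrov} and Lemma~\ref{lem:close}(i) give $M^n\leq C|S||S+B_\eps|$. Also $0\leq u-\ell\leq v+M-\ell\leq M/2$ on $S$. By Lemma~\ref{lem:fat}, $S$ contains a ball of radius $cM^{1/s}$, and $|S|\simeq M^{n/2}$. In particular $\nu(S)\leq C|S|$. As before, there is a matrix $T$ with
\[
\det T=M^{n/2},\qquad B_c\subset\widetilde S:=T^{-1}(S-x_0)\subset B_C,\qquad\|T\|\leq C,\qquad\|T^{-1}\|\leq CM^{-1/s}.
\]
The functions
\[
\widetilde u=M^{-1}(u-\ell)(x_0+T\cdot),\qquad\widetilde v=1+M^{-1}(v-\ell)(x_0+T\cdot)
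\]
satisfy $0\leq\widetilde u\leq\widetilde v\leq\frac12$ in $\widetilde S$, $\widetilde v=\frac12$ on $\partial\widetilde S$, and $\widetilde v(0)\leq C/N_2$.

If the lemma were false, it would fail along a sequence of data with $N_2\to\infty$. Along this sequence, $\sigma\leq C/N_2\to0$ and $\eps\|T^{-1}\|\to0$. By Lemma~\ref{lem:close}(ii), a subsequence converges to convex functions $u_\infty\leq v_\infty$ on a convex domain $S_\infty$, with
\[
u_\infty(0)=v_\infty(0)=0,\qquad\det D^2u_\infty=\det D^2v_\infty=f_\infty,
\]
where $f_\infty\geq\lambda$ is H\"older continuous. By \eqref{eq:alexandrov}, $v_\infty=\frac12$ on $\partial S_\infty$. By (R1), $v_\infty$ is $C^2$ with positive definite Hessian in $S_\infty$. The arithmetic--geometric mean inequality shows that $v_\infty^{ij}\partial_{ij}(u_\infty-v_\infty)\geq0$ in the viscosity sense. The strong maximum principle then gives $u_\infty=v_\infty$.

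Far enough along the sequence, $\widetilde u>\frac14$ on the compact hypersurface $\{v_\infty=\frac13\}$, which encloses the origin. By convexity, $u-\ell>M/4$ on $\partial\Omega$. Thus $h(x_0)>M/4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We show that $M\geq N_2\delta$ is impossible if $N_1$ and $N_2$ are large. Normalize at $x_0$, and write $h=h(x_0)\geq N_2\delta/4$. By \eqref{eq:h}, the function $\widehat g=g(x_0+T\cdot)$ satisfies
\[
\widehat g\geq\tfrac14g(x_0)\quad\text{in }B_{2r_0},\qquad\|\widehat g\|_{C^{0,1}(B_{2r_0})}\leq Cg(x_0)\leq C\delta/h.
\]
By \eqref{eq:Psi} and the Schauder estimates, $\|\widehat\Psi\|_{C^{2,\beta}(\overline B_{r_0})}\leq C\delta/h$. Let $\zeta$ solve $\widehat{\mathcal L}\zeta=0$ in $B_{r_0}$ with $\zeta=\widehat\Psi$ on $\partial B_{r_0}$. The global Schauder estimate and comparison with a multiple of $r_0^2-|y|^2$ give
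\begin{equation}\label{eq:gain}
\|\zeta\|_{C^{2,\beta}(\overline B_{r_0})}\leq C\delta/h,\qquad\widehat\Psi(0)-\zeta(0)\geq cg(x_0).
\end{equation}
For large $N_2$, the function $\phi=\widehat u\pm\zeta$ satisfies \eqref{eq:uniform} in $B_{r_0}$ with uniform constants. Since $\widehat{\mathcal L}\zeta=0$, we have $|\det D^2\phi-\widehat f|\leq C(\delta/h)^2$. By Lemma~\ref{lem:close}(ii) and \eqref{eq:T}, the measure $\MA\widehat v$ is $(\kappa,\sigma+C(\delta/h)^2)$-close to $\det D^2\phi$, where $\kappa\leq C\eps h^{-1/s}\leq1$.

Let $W$ solve $\MA W=\MA\widehat v$ in $B_{r_0}$ with $W=\phi$ on $\partial B_{r_0}$. Since $ps<2$, Theorem~\ref{thm:uniform}(a) gives
\begin{equation}\label{eq:local}
\|W-\phi\|_{L^\infty(B_{r_0})}\leq C\left[\left(\frac{\eps^s}h\right)^p+\sigma+\left(\frac\delta h\right)^2\right]\leq C\bigl(N_1^{-1}+N_2^{p-2}\bigr)g(x_0).
\end{equation}
Let $a$ be the maximum of $\pm(\widehat v-\widehat u)-\widehat\Psi$, which is attained at the origin. On $\partial B_{r_0}$ we have $\pm(\widehat v-W)\leq a$. By the comparison principle, the same inequality holds at the origin. This means that
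\[
\widehat\Psi(0)-\zeta(0)\leq\pm(W-\phi)(0).
\]
For large $N_1$ and $N_2$, this contradicts \eqref{eq:gain} and \eqref{eq:local}. Hence $M\leq N_1N_2(\eps^s+\sigma)$.
\end{proof}

\section{Convergence rates and their sharpness}

\subsection{Proof of the main results}

\begin{Lemma}\label{lem:Theta}
Let $\det D^2u=f$, where $f\geq\lambda$ is H\"older continuous on $\overline\Omega$ and $f\leq\Lambda$. Put $s=m+\alpha$.
\begin{itemize}
\item[(i)] If $s\leq2/n$, then $\Theta_s(u)\leq C(n,\lambda,\diam\Omega)$.
\item[(ii)] If $u\in C^{m,\alpha}(\overline\Omega)$, then $\Theta_s(u)\leq C$, where $C$ also depends on $\|u\|_{C^{m,\alpha}(\overline\Omega)}$ and the inradius of $\Omega$.
\item[(iii)] If $\Theta_2(u)<\infty$, then $C^{-1}I\leq D^2u\leq CI$, where $C=C(n,\lambda,\Lambda,\Theta_2(u))$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $S$, $r$ and $\ell$ be as in the definition of $\Theta_s(u)$. For (i) and (ii), it suffices to show that $|S+B_r|\leq Cr^{ns/2}$. In case (i), this follows from \eqref{eq:tube} and \eqref{eq:volume}:
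\[
|S+B_r|\leq C(|S|+r)\leq Cr^{ns/2}.
\]

For (ii), let $y+E$ be the John ellipsoid of $S$, and let $B_R(x_*)\subset\Omega$. Put $y'=y+\frac r2(x_*-y)$. Then $\Omega$ contains $y'+\frac12E$ and $B_{rR/2}(y')$, and $|y'-y|\leq Cr$. We have
\[
u(y+z)+u(y-z)-2u(y)\leq4r^s\qquad\text{for }z\in E.
\]
If $m=1$, let $\ell'$ be the tangent plane at $y$. Then $0\leq u-\ell'\leq Cr^s$ on $y+E$ and on $B_{rR/2}(y')$. If $m=0$, H\"older continuity gives
\[
u(y'+z)+u(y'-z)-2u(y')\leq Cr^s\qquad\text{for }z\in\tfrac12E\cup B_{rR/2}.
\]
A supporting plane $\ell'$ at $y'$ then satisfies $0\leq u-\ell'\leq Cr^s$ on $y'+\frac12E$ and on $B_{rR/2}(y')$. In both cases, the bound extends to the convex hull of the two sets. This hull contains a translate of $\frac14E+B_{rR/4}$, whose volume is at least $c|S+B_r|$. We conclude by \eqref{eq:volume}.

For (iii), recall that at almost every $x$ the function $u$ has a second-order expansion with $\det D^2u(x)=f(x)$. Let $\lambda_i$ be the eigenvalues of this Hessian. For small $r$, the set $S=x+\{z:z\cdot D^2u(x)z<r^2\}$ is admissible in $\Theta_2(u)$. By \eqref{eq:tube},
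\[
\prod_{i=1}^n\bigl(1+\sqrt{\lambda_i}\bigr)\leq C_nf(x)\Theta_2(u).
\]
Thus $C^{-1}\leq\lambda_i\leq C$. The singular part of the measure $D^2u$ is nonnegative, so $u$ is uniformly convex. By (R1), $u\in C^2(\Omega)$, and the bounds hold everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
For (a), we may assume that $\sqrt n\,\eps\leq1$, by \eqref{eq:stability}. If $s<2$, combine Lemma~\ref{lem:periodic-close} with Theorem~\ref{thm:general}, taking $\beta=\min\{s,\frac12\}$. If $s=2$, combine Lemma~\ref{lem:Theta}(iii) with Theorem~\ref{thm:uniform}(b). Part (c) follows from Lemma~\ref{lem:Theta}(ii) and (iii).

For (b), let $S$, $r$ and $\ell$ be as in the definition of $\Theta_s(u)$, and let $y+E$ be the John ellipsoid of $S$. Take $\eps=r$, and choose $\Gamma$ to contain $y$ and to have axes parallel to those of $E$. Then $y+\frac12E$ contains at least $c_n\prod_i(1+a_i/r)$ points of $\Gamma$. By \eqref{eq:tube},
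\[
\MA v(y+\tfrac12E)\geq c_n\lambda|S+B_r|.
\]
On the other hand, $|v-\ell|\leq(1+C_0)r^s$ on $S$. Now \eqref{eq:volume} gives $\lambda|S||S+B_r|\leq C_n(1+C_0)^nr^{ns}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:universal}]
The theorem follows from Theorem~\ref{thm:criterion}(a) and Lemma~\ref{lem:Theta}(i), (ii). For the corollary, note that \eqref{eq:F} remains true with the smaller H\"older exponent $\min\{m+\alpha,2/n\}$.
\end{proof}

\subsection{Examples}

In both examples, $F\equiv1$ and $\mu=\sum_{z\in\Z^n}\delta_z$. The slab $\{0<x_n<\eps\}$ then carries no mass of $\mu_\eps$. Let $S\subset\Omega$ be an open convex subset of this slab with $u=\ell$ on $\partial S$. The comparison principle gives $u^\eps\geq\ell-\|u^\eps-u\|_\infty$ in $S$, and hence
\begin{equation}\label{eq:lower}
\|u^\eps-u\|_{L^\infty(\Omega)}\geq\tfrac12\max_S(\ell-u).
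\end{equation}

\begin{Example}\label{ex:cube}
Let $\Omega=(0,1)^n$ and $\varphi=0$. Then $\|u^\eps-u\|_{L^\infty(\Omega)}\geq c_n\eps^{2/n}$ for all $0<\eps<1$.
\end{Example}

\begin{proof}
We first check that $u$ has infinite slope along the open face $\{x_n=0\}$. The convex functions $u(x',tx_n)/t$ have Monge--Amp\`ere density $t^{2-n}\geq1$. As $t\downarrow0$, they decrease to $x_ng(x')$, where $g$ is convex with values in $[-\infty,0)$. If $g$ were finite, the limit would have Monge--Amp\`ere measure at least $dx$. This is impossible, since the limit is affine on every vertical segment. Hence $g\equiv-\infty$.

The function $k(t)=\max_{x'}|u(x',t)|$ is concave, and $k(0)=0$. Let $\ell(x)=-k(\eps)x_n/\eps$ and $S=\{u<\ell\}$. Then $S\subset\{x_n<\eps\}$ and $u=\ell$ on $\partial S$. The closure of $S$ contains the whole face $\{x_n=0\}$ and a point with $x_n=\eps$, so $|S|\geq\eps/n$. By \eqref{eq:volume}, $\max_S(\ell-u)\geq c_n\eps^{2/n}$, and \eqref{eq:lower} applies.
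\end{proof}

\begin{Example}\label{ex:homogeneous}
Let $s=m+\alpha\in(2/n,2)\setminus\{1\}$. There are a bounded convex domain and a solution $u\in C^{m,\alpha}(\overline\Omega)$ of $\det D^2u=1$ such that $\|u^\eps-u\|_{L^\infty(\Omega)}\geq c\eps^s$ for all $0<\eps\leq1$.
\end{Example}

\begin{proof}
Put $\gamma=\frac{ns-2}{2(n-1)}\in(0,1)$. We look for $u=x_n^sY(\varrho)$, where $\varrho=|x'|x_n^{-\gamma}$. The equation becomes
\[
\left(\frac{Y'}\varrho\right)^{n-2}\Bigl[Y''\bigl(s(s-1)Y+\gamma(1-\gamma)\varrho Y'\bigr)-(s-\gamma)^2(Y')^2\Bigr]=1.
\]
With $Y(0)=\frac1{s(s-1)}$ and $Y'=\varrho V$, this is equivalent to
\[
V(\varrho)^{n-1}=(n-1)\int_0^1\tau^{n-2}\mathcal R[V](\tau\varrho)\,d\tau,
\]
where
\[
\mathcal R[V](\varrho)=\frac{1+(s-\gamma)^2\varrho^2V^n}{1+s(s-1)\int_0^\varrho tV(t)\,dt+\gamma(1-\gamma)\varrho^2V}.
\]
For small $\varrho_0$, the contraction principle gives a solution $V\in C([0,\varrho_0])$ close to one. Then $Y''=\mathcal R[V]V^{2-n}$ is continuous, and $Y''(0)=V(0)=1$. So $u$ is $C^2$ in the convex domain
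\[
\Omega=\{0<x_n<1,\ |x'|<\varrho_0x_n^\gamma\}.
\]
Its Hessian is positive definite on the axis and has determinant one, so $u$ is convex. Since $\gamma<1$, we have $|D^ku|\leq Cx_n^{s-k}$ for $k\leq2$, and therefore $u\in C^{m,\alpha}(\overline\Omega)$.

Fix a section of $u$ compactly contained in $\Omega$. Its image under $x\mapsto(\eps^\gamma x',\eps x_n)$ is a section in $\Omega\cap\{x_n<\eps\}$, and its height is multiplied by $\eps^s$. The claim follows from \eqref{eq:lower}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Berman} R. J. Berman, \emph{Convergence rates for discretized Monge--Amp\`ere equations and quantitative stability of optimal transport}, Found. Comput. Math. 21 (2021), 1099--1140.

\bibitem{Blocki} Z. B\l ocki, \emph{Uniqueness and stability for the complex Monge--Amp\`ere equation on compact K\"ahler manifolds}, Indiana Univ. Math. J. 52 (2003), 1697--1701.

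\bibitem{Caffarelli} L. A. Caffarelli, \emph{A localization property of viscosity solutions to the Monge--Amp\`ere equation and their strict convexity}, and \emph{Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation}, Ann. of Math. (2) 131 (1990), 129--134 and 135--150.

\bibitem{CL} L. A. Caffarelli and Y. Y. Li, \emph{A Liouville theorem for solutions of the Monge--Amp\`ere equation with periodic data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 21 (2004), 97--120.

\bibitem{CNS} L. A. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations. I. Monge--Amp\`ere equation}, Comm. Pure Appl. Math. 37 (1984), 369--402.

\bibitem{CS} L. A. Caffarelli and P. E. Souganidis, \emph{Rates of convergence for the homogenization of fully nonlinear uniformly elliptic pde in random media}, Invent. Math. 180 (2010), 301--360.

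\bibitem{CHW} H. Chen, G. Huang and X.-J. Wang, \emph{Convergence rate estimates for Aleksandrov's solution to the Monge--Amp\`ere equation}, SIAM J. Numer. Anal. 57 (2019), 173--191.

\bibitem{CGLWZ} G. Cui, C. Gu, N. Q. Le, L. Wang and B. Zhou, \emph{Global H\"older estimates for linearized Monge--Amp\`ere equations in divergence form with applications to dual semigeostrophic equations and periodic homogenization}, arXiv:2610.02071.

\bibitem{Evans} L. C. Evans, \emph{Periodic homogenisation of certain fully nonlinear partial differential equations}, Proc. Roy. Soc. Edinburgh Sect. A 120 (1992), 245--265.

\bibitem{Figalli} A. Figalli, \emph{The Monge--Amp\`ere Equation and Its Applications}, European Mathematical Society, 2017.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{Grisvard} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

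\bibitem{GTY} X. Guo, H. V. Tran and Y. Yu, \emph{Remarks on optimal rates of convergence in periodic homogenization of linear elliptic equations in non-divergence form}, Partial Differ. Equ. Appl. 1 (2020), Paper No. 15.

\bibitem{Hartenstine} D. Hartenstine, \emph{The Dirichlet problem for the Monge--Amp\`ere equation in convex (but not strictly convex) domains}, Electron. J. Differential Equations (2006), No. 138.

\bibitem{JLTTLiouville} T. Jin, Y. Y. Li, H. V. Tran and X. Tu, \emph{A Liouville theorem for convex functions with periodic Monge--Amp\`ere measure}, arXiv:2511.15021.

\bibitem{JLTT} T. Jin, Y. Y. Li, H. V. Tran and X. Tu, \emph{Optimal convergence rates in homogenization of Monge--Amp\`ere equations with periodic measures}, arXiv:2610.03269.

\bibitem{JLTTHessian} T. Jin, Y. Y. Li, H. V. Tran and X. Tu, \emph{Quantitative homogenization of $k$-Hessian equations in periodic media}, arXiv:2611.20503.

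\bibitem{Le} N. Q. Le, \emph{Analysis of Monge--Amp\`ere Equations}, Graduate Studies in Mathematics 240, American Mathematical Society, 2024.

\bibitem{LS} N. Q. Le and O. Savin, \emph{Boundary regularity for solutions to the linearized Monge--Amp\`ere equations}, Arch. Ration. Mech. Anal. 210 (2013), 813--836.

\bibitem{Li} Y. Y. Li, \emph{Some existence results for fully nonlinear elliptic equations of Monge--Amp\`ere type}, Comm. Pure Appl. Math. 43 (1990), 233--271.

\bibitem{NZ} R. H. Nochetto and W. Zhang, \emph{Pointwise rates of convergence for the Oliker--Prussner method for the Monge--Amp\`ere equation}, Numer. Math. 141 (2019), 253--288.

\bibitem{TW} N. S. Trudinger and X.-J. Wang, \emph{Boundary regularity for the Monge--Amp\`ere and affine maximal surface equations}, Ann. of Math. (2) 167 (2008), 993--1028.

\end{thebibliography}

\end{document}
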